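\documentclass[oneside,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Af}{\mathbb{A}_{\mathrm f}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

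\begin{document}

\title[Eisenstein projections in every weight]{Eisenstein projections of modular forms in every weight and over every totally real field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F30, 11F37, 11F41, 11F27, 11F20, 11E25}
\keywords{Eisenstein series; Hilbert modular forms; half-integral weight; weight one; singular series; theta functions.}

\begin{abstract}
Let $f$ be a modular form of weight $k\in\{\frac12,1,\frac32,2,\dots\}$ over a totally real field $K$, with arbitrary level and character, and let $E_f$ be its Eisenstein part. We give a finite formula for the Fourier coefficients of $E_f$ in terms of the constant terms of $f$ at the cusps. Aygin found such a formula for $K=\qq$ and integers $k\ge2$, and we remove both restrictions. We also show that $E_f$ is always given by the analytically continued singular series of $f$, with a factor $\frac12$ in weight one and in no other weight. As an application we obtain a version of Siegel's formula, in terms of divisor sums and Gauss sums, for totally positive quadratic forms in any number of variables.
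\end{abstract}

\maketitle

\section{Introduction and notation}\label{intro}

Throughout, $\nn$ is the set of positive integers, $k\in\frac12\nn$, and $K\subset\rr^g$ is a totally real field of degree $g$. Its ring of integers, different, discriminant, class number and ring of finite adeles are $\OO$, $\fd$, $\Delta$, $h$ and $\Af$. We write $\Nm$ for the norm, $\fp$ for a prime ideal, and $\phi$, $\mu$, $\omega$ for the Euler function, the M\"obius function and the number of distinct prime factors. The character attached to $K(\sqrt r)/K$ is $\chi_r$. For $z=(z_1,\dots,z_g)$ we put $e(z)=\exp(2\pi i\sum z_j)$ and $z^k=\prod z_j^k$, using principal branches. For $z\in\hh^g$ we put $y_j=\operatorname{Im}z_j$ and $Y=\prod y_j$.

For an integral ideal $\fn$ let
\[
\Gamma_0(\fn)=\Big\{A=\begin{bmatrix}\alpha&\beta\\ \gamma&\delta\end{bmatrix}\in SL_2(K):\ \alpha,\delta\in\OO,\ \beta\in\fd^{-1},\ \gamma\in\fn\fd\Big\}.
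\]
If $k\in\nn$, set $J(A,z)=(\gamma z+\delta)^k$ and $\ell=k$. If $k\notin\nn$, set $J(A,z)=(\theta(Az)/\theta(z))^{2k}$ for $A\in\Gamma_0(4)$, where $\theta(z)=\sum_{m\in\OO}e(m^2z)$, and set $\ell=0$. For a character $\chi$ of $(\OO/\fn)^\times$, the space $M_k(\fn,\chi)$ consists of the holomorphic modular forms with $f(Az)=\chi(\delta)J(A,z)f(z)$ on $\Gamma_0(\fn)$. Each such $f$ splits uniquely as
\[
f=E_f+S_f,
\]
with $S_f$ a cusp form and $E_f$ orthogonal to the cusp forms. Enlarging the level does not change $E_f$, so \emph{when $k\notin\nn$ we always take $\fn$ divisible by $16$}. The coefficient of $e(\nu z)$ in $f$ is written $[\nu]f$.

For $K=\qq$ and integers $k\ge2$, Aygin \cite[Theorem 1.1]{Ay} computed $E_f$ from character averages of the constant terms of $f$. We solve the same problem for every $k$ and every $K$. The low weights need a different argument. There the Eisenstein series do not converge, and the constant terms of a modular form cannot be prescribed freely.

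The denominator of $x\in K$ is $\fc(x)=\{m\in\OO:mx\in\fd^{-1}\}$, and we put $H(x)=\Nm\fc(x)$. The constant term of $f$ at the cusp $x$ is
\begin{equation}\label{const}
[0]_xf=\lim_{y\to0^+}e^{-\pi igk/2}\big(H(x)y^g\big)^kf(x_1+iy,\dots,x_g+iy).
\end{equation}
For $K=\qq$ this is the normalization of \cite{Ay}. Fix a homomorphism $\fa\mapsto\hat\fa$ from ideals to finite ideles such that $\hat\fa$ generates $\fa$; for $K=\qq$ take the positive generator. We regard $e$ as a character of $X=K/\fd^{-1}=\Af/\fd^{-1}\hat\OO$, and write $a/\fc$ for the class of $a/(\hat\fc\hat\fd)$ in $X$. The elements of $X$ with denominator $\fc$ are the $a/\fc$ with $a\in(\OO/\fc)^\times$. Let $x_\fp$ be the $\fp$-primary component of $x\in X$. We put $\vartheta=1$ if $k\in\nn$, and otherwise
\[
\vartheta(x)=\prod_{\fp:\ 4x_\fp\ne0}\Big(\frac{G(x_\fp)}{|G(x_\fp)|}\Big)^{2k},\qquad\text{where}\quad G(x)=H(x)^{-1/2}\sum_{m\bmod\fc(x)}e(m^2x).
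\]
The Gauss sums in this product are nonzero, see \eqref{absG}.

Let $\TT$ be the finite set of triples $\tau=(\ft,\psi,\xi)$ such that
\begin{itemize}
\item $\ft\mid\fn$, $\psi$ is a character of $(\OO/\ft)^\times$, and $\epsilon_0=\chi\overline\psi$ factors through $(\OO/\fn\ft^{-1})^\times$;
\item $\xi$ is an idele class character of finite order, equal to $\psi\overline{\epsilon_0}$ on $\hat\OO^\times$ and to $\sgn^\ell$ at every real place.
\end{itemize}
We write $\xi(\fb)$ for the associated ideal character, taken to be $0$ unless $\fb$ is prime to $\fn$. We put $\epsilon(\fb)=\epsilon_0(\hat\fb)\xi(\hat\fb)$ if $\fb$ is prime to $\fn\ft^{-1}$, and $\epsilon(\fb)=0$ otherwise. For $K=\qq$, $\fn=(N)$ and $\chi(-1)=(-1)^\ell$, a triple is simply a divisor $t$ of $N$ together with Dirichlet characters $\psi$ modulo $t$ and $\epsilon$ modulo $N/t$ such that $\epsilon\psi=\chi$; then $\xi=\epsilon\overline\psi$ on ideals prime to $N$.

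Extending the average introduced in \cite{Ay}, we define
\begin{equation}\label{avg}
[0]_\tau f=\frac1h\sum_{\fb}\frac{\overline{\epsilon(\fb)}}{\phi(\ft\fb)}\sum_{a\in(\OO/\ft\fb)^\times}\psi(a)\,\overline{\vartheta(a/\ft\fb)}\,[0]_{a/\ft\fb}f,
\end{equation}
where $\fb$ runs over integral representatives, prime to $\fn$, of the ideal classes.

Next come the divisor functions. Let $\nu\in\OO$ be totally positive, and put $\nu^*=(-1)^{k-1/2}\nu$ when $k\notin\nn$. Let
\[
\sigma^0_\tau(\nu,s)=\sum_{\fu}\epsilon(\fu)\Nm\fu^{1-s}\sum_{a\in(\OO/\ft)^\times}\overline\psi(a)\,\vartheta(a/\ft\fu)\,e(-\nu a/\ft\fu).
\]
Here $\fu$ runs over the divisors of $\nu$ that are prime to $\fn\ft^{-1}$, and if $k\notin\nn$ we also require all prime factors of $\fu$ to divide $\ft$. Set $\sigma_\tau=\sigma^0_\tau$ if $k\in\nn$, and otherwise
\[
\sigma_\tau(\nu,s)=\sigma_\tau^0(\nu,s)\sum_{\fa^2\fb^2\mid\nu}\mu(\fa)\chi_{\nu^*}(\fa)\,\xi(\fa\fb^2)\,\Nm\fa^{1/2-s}\,\Nm\fb^{2-2s}.
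\]
Finally, $L_\fn$ denotes a Hecke $L$-function without its Euler factors at the primes dividing $\fn$, and
\[
C_k=\sqrt\Delta\,\Big(\frac{(2\pi i)^k}{\Gamma(k)}\Big)^g,\qquad \kappa_1=\tfrac12,\qquad\kappa_k=1\quad(k\ne1).
\]

\begin{theorem}[Main Theorem]\label{main}
Let $K$ be any totally real field, $k\in\frac12\nn$ and $f\in M_k(\fn,\chi)$. Then $[0]E_f=[0]f$, and for every totally positive $\nu\in\OO$,
\[
[\nu]E_f=C_k\,\Nm\nu^{k-1}\sum_{\tau=(\ft,\psi,\xi)\in\TT}\Nm\ft^{-k}\,\Lambda_\tau(\nu)\,\sigma_\tau(\nu,k)\,[0]_\tau f,
\]
where
\[
\Lambda_\tau(\nu)=\begin{cases}
\kappa_k/L_\fn(k,\xi)&\text{if }k=1,2,3,\dots,\\
L_\fn(k-\frac12,\xi\chi_{\nu^*})/L_\fn(2k-1,\xi^2)&\text{if }k=\frac32,\frac52,\frac72,\dots,\\
2^{1-g-\omega(\fn)}&\text{if }k=\frac12\text{ and }\xi=\chi_\nu,\\
0&\text{if }k=\frac12\text{ and }\xi\ne\chi_\nu.
\end{cases}
\]
\end{theorem}

\begin{remark}
If $f$ is modular for an arbitrary congruence subgroup, then $f(M^2z)$ is a sum of forms in spaces $M_k(\fn,\chi)$ for a suitable $M\in\nn$. Forms of non-parallel weight are cuspidal. Thus the theorem covers all congruence subgroups, and in particular all holomorphic eta quotients of positive weight. Noncongruence subgroups and weights outside $\frac12\nn$ are not treated. In each value $L_\fn(m,\cdot)$ above the character has the parity of $m$, so for $K=\qq$ these values are given by generalized Bernoulli numbers \cite[Theorem 3.3.4]{Mi}.
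\end{remark}

The four cases come from a single identity. Let $f$ be modular for a congruence subgroup, and let $\fl\subset\fd^{-1}$ be a nonzero fractional ideal of periods of $f$. For $\nu\in(\fl\fd)^{-1}$ the \emph{singular series} of $f$ is
\[
Z_f(\nu,s)=\frac1{[\fd^{-1}:\fl]}\sum_{x\in K/\fl}\frac{[0]_xf\;e(-\nu x)}{H(x)^s}\qquad(\operatorname{Re}s>2).
\]

\begin{theorem}\label{sing}
Let $f$ be a holomorphic modular form of weight $k\in\frac12\nn$ for a congruence subgroup, and let $\nu\in(\fl\fd)^{-1}$ be totally positive. Then $Z_f(\nu,s)$ continues meromorphically, it is regular at $s=k$, and
\[
[\nu]E_f=\kappa_k\,C_k\,\Nm\nu^{k-1}Z_f(\nu,k).
\]
\end{theorem}

Theorem \ref{main} contains \cite[Theorem 1.1]{Ay}, see Corollary \ref{corQ}. We compare it with other earlier work. That $E_f$ is \emph{some} combination of Eisenstein series, or of their residues when $k=\frac12$, goes back to Hecke \cite{He} for $K=\qq$ and $k\in\nn$. It was proved in general by Shimura \cite{Sh85}. In integral weight, Young \cite{Yo} found the change of basis over $\qq$ between Eisenstein series attached to cusps and to characters, and Section \ref{secQ} is a computation of the same kind. Dasgupta and Kakde \cite{DK} computed the constant terms of a large class of Hilbert Eisenstein series of integral weight. Explicit results in half-integral weight include Pei's bases in weight $\frac32$ for special levels \cite{Pei}, Su's series in the plus space \cite{Su}, Schwagenscheidt's expansions for the Weil representation \cite{Sc}, and the class number formulas for ternary genera of Luo, Wang and Zhou \cite{LWZ}. We know of no earlier finite formula for $E_f$ that covers all weights, levels and characters, even for $K=\qq$.

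Theorem \ref{sing} is classical for $k>2$. For $1\le k\le2$ it is close to the theory in \cite{Sh85}, and we give a direct proof. Its prototypes are the exact formulas of Hardy \cite{Ha} and Bateman \cite{Ba} for sums of squares. For theta series of rank two and rank one, the exceptional powers of $2$ have counterparts in Siegel's formula \cite{Si}.

That formula is our first application. Let $Q$ be a totally positive $\OO$-valued quadratic form on an $\OO$-lattice $\mathcal L$ of rank $2k\ge1$. Then $\theta_Q(z)=\sum_{v\in\mathcal L}e(Q(v)z)$ lies in some $M_k(\fn,\chi)$, see \cite{Ei,Sh93}. By Siegel's theorem \cite{Si}, $[\nu]E_{\theta_Q}$ is the weighted average number of representations of $\nu$ by the genus of $Q$. Let $D$ be the determinant of $\mathcal L$ as a $\zz$-lattice with the pairing $\operatorname{Tr}(Q(u+v)-Q(u)-Q(v))$. Let $d$ be the product of the coefficients in a diagonalization of $Q$ over $K$.

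\begin{theorem}\label{siegel}
For every rank $2k\ge1$ and every totally positive $\nu\in\OO$,
\begin{align*}
[\nu]E_{\theta_Q}={}&\frac{\sqrt\Delta\,(2\pi)^{gk}\,\Nm\nu^{k-1}}{\sqrt D\,\Gamma(k)^g}\sum_{\substack{\tau\in\TT\\ \xi=\chi_{(-1)^\ell d}}}\frac{\Lambda_\tau(\nu)\,\sigma_\tau(\nu,k)}{\Nm\ft^{2k}\phi(\ft)}\\
&\times\sum_{a\in(\OO/\ft)^\times}\psi(a)\overline{\vartheta(a/\ft)}\sum_{v\in\mathcal L/\ft\mathcal L}e(Q(v)a/\ft).
\end{align*}
\end{theorem}

The corresponding result \cite[Theorem 1.2]{Ay} requires $K=\qq$ and an even rank at least $4$.

Sections \ref{secQ} and \ref{seceta} contain further applications. Section \ref{secorth} expands the function $x\mapsto[0]_xf$ in characters, and Section \ref{secsing} uses this to evaluate the singular series. Theorem \ref{sing} is proved in Section \ref{seceis}, and Theorems \ref{main} and \ref{siegel} in Section \ref{secproof}.

\section{Applications to elliptic modular forms of integral weight}\label{secQ}

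Let $K=\qq$, $k\in\nn$ and $\chi(-1)=(-1)^k$. In this section $(\epsilon,\psi)$ runs over the pairs of \emph{primitive} characters, of conductors $M'$ and $M$, with $\epsilon\psi=\chi$ and $MM'\mid N$. Put $N_0=N/MM'$, let $W(\overline\psi)$ be the Gauss sum, and let $\sigma_{k-1}(\epsilon,\psi;n)=\sum_{m\mid n}\epsilon(n/m)\psi(m)m^{k-1}$.

\begin{corollary}\label{corQ}
For all $k\ge1$, $f\in M_k(N,\chi)$ and $n\ge1$,
\[
[n]E_f=\kappa_k\sum_{(\epsilon,\psi)}\frac{(-2\pi i)^kW(\overline\psi)}{M^k\Gamma(k)L_N(k,\epsilon\overline\psi)}\sum_{c,d\mid N_0}B(d,c)\,[0]_{Mc,\psi}f\;\sigma_{k-1}(\epsilon,\psi;n/d).
\]
Here $[0]_{t,\psi}f=\phi(t)^{-1}\sum_{a\in(\zz/t)^\times}\psi(a)[0]_{a/t}f$ and $B(d,c)=\epsilon(-1)\prod_pB_p$, with
\[
B_p=\begin{cases}
1+\epsilon(p)\overline\psi(p)p^{-k}&\text{if }0<v_p(d)=v_p(c)<v_p(N_0),\\
1&\text{if }v_p(d)=v_p(c)\in\{0,v_p(N_0)\},\\
-\epsilon(p)&\text{if }v_p(d)=v_p(c)+1,\\
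-\overline\psi(p)p^{-k}&\text{if }v_p(d)=v_p(c)-1,\\
0&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\begin{proof}
The elements of $\TT$ correspond to a pair $(\epsilon,\psi)$ together with $t=Mc$, where $c\mid N_0$. By M\"obius inversion,
\[
\sum_{a\in(\zz/t)^\times}\overline\psi(a)e(-am/t)=W(\overline\psi)\sum_{rj=c,\ j\mid m}\mu(r)\overline\psi(r)\,j\,\psi(-m/j).
\]
The character modulo $N/t$ induced by $\epsilon$ is $u\mapsto\epsilon(u)\sum_{b\mid(u,N_0/c)}\mu(b)$. Hence
\[
n^{k-1}\sigma_\tau(n,k)=\psi(-1)W(\overline\psi)\,c^k\sum_{b\mid N_0/c}\ \sum_{r\mid c}\frac{\mu(b)\mu(r)\epsilon(b)\overline\psi(r)}{r^k}\,\sigma_{k-1}\Big(\epsilon,\psi;\frac{nr}{bc}\Big).
\]
Collecting the terms with $bc/r=d$, one prime at a time, gives $\prod_pB_p$. Now use Theorem \ref{main} and $\psi(-1)=(-1)^k\epsilon(-1)$.
\end{proof}

The number $B(d,c)$ is the product $\mathcal R_{k,\epsilon,\psi}(d,c)\mathcal S_{k,N_0,\epsilon,\psi}(d,c)$ of \cite{Ay}. So for $k\ge2$ we recover Aygin's theorem, and for $k=1$ his coefficients must be halved.

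\section{Applications to eta quotients}\label{seceta}

The odd powers $F^3,F^5,\dots$ of
\[
F(z)=\frac{\eta(2z)\eta(3z)\eta(8z)\eta(12z)}{\eta(z)\eta(24z)}\in M_1(24,\chi_{-24})
\]
are treated in \cite{Ay}, and we can now include $F$ itself. Its constant term is $-i/\sqrt{24}$ at $0$, it is $1$ at $1/24$, and it vanishes at the remaining cusps of $\Gamma_0(24)$. As $L(1,\chi_{-24})=2\pi/\sqrt{24}$, the terms $t=1$ and $t=24$ of Theorem \ref{main} each contribute $\frac12\sum_{m\mid n}\chi_{-24}(m)$. This agrees with Fine's identity \cite[(32.5)]{Fi}.

For an example in half-integral weight we take the generating function of $t$-core partitions with $t$ even.

\begin{corollary}
Let $t=2\lambda+2$ with $\lambda\in\nn$, let $k=\lambda+\frac12$, and let $f(z)=\eta^t(tz)/\eta(z)$. For an integer $n\ge0$ put $\nu=n+(t^2-1)/24$. Then
\[
[\nu]E_f=\frac{(2\pi)^k\nu^{k-1}}{t^{t/2}\,\Gamma(k)}\,\frac{L_t(\lambda,\chi_{2\nu^*})}{L_t(2\lambda,1)}\sum_{a,b}\mu(a)\chi_{2\nu^*}(a)\,a^{-\lambda}b^{1-2\lambda},
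\]
where $a,b\in\nn$ are prime to $t$ and $a^2b^2$ divides $\nu$ in $\zz[1/t]$.
\end{corollary}

\begin{proof}
By \cite{GKS}, $f(z)=\sum_ve((P(v)+(t^2-1)/24)z)$, where $v\in\zz^t$ has coordinate sum $0$ and $P(v)=\frac t2\sum v_j^2+\sum(j-1)v_j$. The underlying lattice has determinant $t^t$. So for $x$ of denominator $c$, the number $[0]_xf\,e(-\nu x)$ is $i^{-k}t^{-t/2}c^k$ times the mean of $e(x(P(v)-n))$.

If $p\mid(c,t)$, adding $(c/p)(-1,1,0,\dots,0)$ to $v$ changes $P$ by $c/p$ modulo $c$, and the mean vanishes. If $(c,t)=1$, a translation over $\zz[1/t]$ turns $P(v)-n$ into $\frac t2\sum v_j^2-\nu$. Modulo $c$ this quadratic form can be diagonalized, and the product of its coefficients is $t^t/2^{t-1}$ up to squares. Hence $c^k$ times the mean is $\chi_2(c)\vartheta(x)e(-\nu x)$, with $\nu$ read modulo $c$. Now apply Lemma \ref{local}(b) at each $p\nmid t$ with $T=\chi_2(p)p^{1/2-s}$, and then Theorem \ref{sing}.
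\end{proof}

For $t=4$ and $8n+5$ squarefree the right side is half the class number of $\qq(\sqrt{-8n-5})$, in agreement with the theorem of Ono and Sze \cite{OS}.

\section{Orthogonality relations for the constant terms}\label{secorth}

Near a cusp $x\in K$ we use the coordinate $w\in\hh^g$ given componentwise by $z=x-H(x)^{-2/g}w^{-1}$. For a function $\Phi$ we put $\Phi_x(w)=H(x)^{-k}w^{-k}\Phi(z)$. By \eqref{const}, $[0]_xf$ is the constant term in the Fourier expansion of $f_x$. In the coordinate $z$, this constant term and the product of the $\operatorname{Im}w_j$ become
\[
P_x(z)=[0]_xf\;H(x)^{-k}(x-z)^{-k},\qquad Y_x(z)=\frac{Y}{H(x)^2\prod_j|z_j-x_j|^2}.
\]
We also set $P_\infty=[0]f$ and $Y_\infty=\Delta^2Y$.

\begin{lemma}\label{equiv}
Let $A\in\Gamma_0(\OO)$, and suppose that $f(Az)=c\,J(A,z)f(z)$ for a constant $c$. Then for all $x\in K\cup\{\infty\}$,
\[
Y_{Ax}(Az)=Y_x(z),\qquad P_{Ax}(Az)=c\,J(A,z)P_x(z).
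\]
If $k\in\nn$ and $x,Ax\ne\infty$, then $[0]_{Ax}f=c\,(\sgn\Nm(\gamma x+\delta))^k[0]_xf$.
\end{lemma}

\begin{proof}
The ideal $v_1\fd+v_2\OO$ of a nonzero column $v\in K^2$ is preserved by $A$, and it equals $\fc(x)^{-1}$ for $v=(x,1)$. Thus $Y_{v_1/v_2}(z)=\Nm(v_1\fd+v_2\OO)^2\,Y/\prod_j|(v_2z-v_1)_j|^2$. This gives the first identity, and also $H(Ax)=H(x)|\Nm(\gamma x+\delta)|$.

In the coordinates at $x$ and $Ax$, the map $A$ has the form $w\mapsto aw+b$. The hypothesis then says that $f_{Ax}(aw+b)$ is a constant multiple of $f_x(w)$. The constant terms obey the same relation, which is the second identity. The last claim follows on inserting $Ax-Az=(x-z)/((\gamma x+\delta)(\gamma z+\delta))$.
\end{proof}

For $r\in K$ totally positive and $\rho=\prod\rho_\fp$ a Schwartz--Bruhat function on $\Af$, let $\theta_{\rho,r}(z)=\sum_{m\in K}\rho(m)e(rm^2z)$. Comparing this sum with a Gaussian integral gives
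\begin{equation}\label{thetaconst}
[0]_x\theta_{\rho,r}=\frac{H(x)^{1/2}}{C_{1/2}\sqrt{\Nm r}}\prod_\fp\int_{K_\fp}\rho_\fp(m)\,e(rm^2x)\,dm,
\end{equation}
where $\OO_\fp$ has volume $1$. For $\ft\mid\fn$ let $K(\ft)=\{x\in K:\fc(x)+\fn=\ft\}$.

\begin{lemma}\label{untwist}
Let $f\in M_k(\fn,\chi)$ and $F(x)=\overline{\vartheta(x)}[0]_xf$. If $A\in\Gamma_0(\fn)$ and $x,Ax\in K(\ft)$, then
\[
F(Ax)=\chi(\delta)\,(\sgn\Nm(\gamma x+\delta))^\ell F(x).
\]
\end{lemma}

\begin{proof}
For $k\in\nn$ this is Lemma \ref{equiv}, so let $k\notin\nn$. If $\fc(x)=\fp^j$ with $j\ge v_\fp(4)$, then
\begin{equation}\label{absG}
|G(x)|^2=\sum_{m\bmod\fp^j,\ 2m\equiv0}e(m^2x)=\Nm\fp^{v_\fp(2)}.
\end{equation}
Let $\fa$ be the product of the $\fp^{v_\fp(2)}$ over those $\fp\mid2$ with $v_\fp(\ft)\le v_\fp(4)$, and let $\theta_\fa(z)=\sum_{m\in\fa}e(m^2z)$. Since $16\mid\fn$, for $x\in K(\ft)$ the primes dividing $\fa$ are exactly the $\fp\mid 2$ with $4x_\fp=0$. At these primes $H(x_\fp)$ is determined by $\ft$, and $e(m^2x_\fp)=1$ for $m\in\fa$. Hence \eqref{thetaconst} and \eqref{absG} show that on $K(\ft)$ the function $[0]_x\theta_\fa^{2k}$ is a nonzero constant times $\vartheta(x)$.

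By the transformation law of theta series \cite{Ei,Sh93}, each $A\in\Gamma_0(4\fa^2)$ multiplies $\theta_\fa/\theta$ by a constant. The cusps $0$ and $A0=\beta/\delta$ have denominators prime to $2$, so by \eqref{thetaconst} the quotient has the value $1/\Nm\fa$ at both. The constant is therefore $1$, and $\theta_\fa^{2k}\in M_k(\fn,1)$. Apply Lemma \ref{equiv} to $f$ and to $\theta_\fa^{2k}$, and divide.
\end{proof}

For $\tau\in\TT$ define a function $F_\tau$ on $X$ as follows. For $a\in(\OO/\fc)^\times$,
\[
F_\tau(a/\fc)=\overline\psi(a)\,\epsilon(\fc\ft^{-1})\,\vartheta(a/\fc)\ \text{ if }\ft\mid\fc,\qquad F_\tau(a/\fc)=0\ \text{ otherwise.}
\]
It is supported on $K(\ft)/\fd^{-1}$.

\begin{theorem}\label{expand}
If $f\in M_k(\fn,\chi)$, then $[0]_xf=\sum_{\tau\in\TT}[0]_\tau f\;F_\tau(x)$ for all $x\in K$.
\end{theorem}

\begin{proof}
Fix $\ft\mid\fn$. Consider the pairs $(v,\iota)$, with $v\in K\times K^\times$ and $\iota\in\Af^\times$, for which $(a,c)=(\iota v_1\hat\fd,\iota v_2)$ is a primitive vector of $\hat\OO^2$ and $\gcd(c,\fn)=\ft$. For such a pair $c$ generates $\fc(v_1/v_2)$, so $v_1/v_2\in K(\ft)$. We attach to the pair the invariant
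\[
(\iota,\ a\bmod\ft,\ c/\hat\ft\bmod\fn\ft^{-1})\in\mathcal G=\Af^\times\times(\OO/\ft)^\times\times(\OO/\fn\ft^{-1})^\times.
\]
Every element of $\mathcal G$ occurs: by the Chinese remainder theorem, choose first $v_2$ and then $v_1$.

We claim that $(\sgn\Nm v_2)^\ell F(v_1/v_2)$ depends only on the invariant. Suppose $(v,\iota)$ and $(v',\iota)$ have the same invariant. After translating $v_1/v_2$ by an element of $\fd^{-1}$ we may assume $(a,c)\equiv(a',c')\pmod\fn$. Two congruent primitive vectors are related by an element of the principal congruence subgroup of level $\fn$ in $SL_2(\hat\OO)$. Let $U$ be the conjugate of this subgroup that acts on $v$ in place of $(a,c)$. The set $\{A\in SL_2(\Af):Av=v'\}$ is an affine line defined over $K$, and it meets the open set $U$. As $K$ is dense in $\Af$, some $A\in U\cap SL_2(K)$ has $Av=v'$. This $A$ lies in $\Gamma_0(\fn)$ and has $\delta\equiv1\pmod\fn$, so Lemma \ref{untwist} proves the claim.

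We obtain a function $\Psi$ on $\mathcal G$. For $u\in\hat\OO^\times$, $\lambda\in K^\times$ and $\delta\in(\OO/\fn)^\times$ it satisfies
\begin{gather*}
\Psi(u\iota,ua,ub)=\Psi(\iota,a,b),\qquad\Psi(\lambda^{-1}\iota,a,b)=(\sgn\Nm\lambda)^\ell\,\Psi(\iota,a,b),\\
\Psi(\iota,\delta^{-1}a,\delta b)=\chi(\delta)\Psi(\iota,a,b).
\end{gather*}
The first two relations come from the pairs $(v,u\iota)$ and $(\lambda v,\lambda^{-1}\iota)$. The third comes from Lemma \ref{untwist} and the pair $(Av,\iota)$, where $A\in\Gamma_0(\fn)$ has lower right entry in the class $\delta$ and does not send $v_1/v_2$ to $\infty$.

By the first two relations, $\Psi$ factors through a finite quotient of $\mathcal G$. So it is a linear combination of characters $\xi(\iota)\overline\psi(a)\epsilon_0(b)$ that satisfy all three relations, and these relations say exactly that $(\ft,\psi,\xi)\in\TT$ and $\epsilon_0=\chi\overline\psi$. Taking $v=(x,1)$ and $\iota=\widehat{\fc(x)}$, we see that on $K(\ft)$ the function $[0]_xf$ is a linear combination of the $F_\tau$.

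It remains to check that the average \eqref{avg}, applied to $F_{\tau'}$, is $1$ for $\tau'=\tau$ and $0$ otherwise. It vanishes unless $\ft'=\ft$, and the sum over $a$ vanishes unless $\psi'=\psi$. In that case $\epsilon'\overline\epsilon=\xi'\overline\xi$ is a character of the class group, and the sum over $\fb$ finishes the proof.
\end{proof}

For $\fb$ prime to $\fn$ the definitions give $\epsilon(\fb)\overline\psi(\hat\fb)=\xi(\fb)$. Since $a/\fc+a'/\fc'=(a\hat\fc'+a'\hat\fc)/\fc\fc'$, it follows that
\begin{equation}\label{mult}
F_\tau(x+x')=\xi(\fc(x'))\,\vartheta(x')\,F_\tau(x)\qquad\text{if $\fc(x')$ is prime to $\fn\,\fc(x)$.}
\end{equation}
Let $\xi$ be any idele class character of finite order. We say that a function $F$ on $X$ has \emph{type} $\xi$ if, for each $x$, we have $F(x+x')=\xi(\fp)\vartheta(x')F(x)$ for almost all $\fp$ and all $x'$ of denominator $\fp$.

\begin{lemma}\label{types}
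Let $f\in M_k(\fn,\chi)$, and suppose that $[0]_xf=\sum_{\xi'}F^{\xi'}(x)$ is a finite sum in which $F^{\xi'}$ has type $\xi'$. Then $F^{\xi'}=\sum_{\tau\in\TT,\ \xi=\xi'}[0]_\tau f\,F_\tau$ for every $\xi'$.
\end{lemma}

\begin{proof}
Let $R^{\xi'}$ be the difference of the two sides. It has type $\xi'$ by \eqref{mult}, and $\sum R^{\xi'}=0$ by Theorem \ref{expand}. So for each $x$ we have $\sum\xi'(\fp)R^{\xi'}(x)=0$ for almost all $\fp$. Every ray class contains infinitely many primes, so linear independence of characters gives $R^{\xi'}(x)=0$.
\end{proof}

\section{Evaluation of the singular series}\label{secsing}

The Euler factors away from the level are classical, compare \cite{Sh75}. We include the short computation.

\begin{lemma}\label{local}
Let $q=\Nm\fp$, let $\nu\in K^\times$ have $v=v_\fp(\nu)\ge0$, and let $A_j=\sum\vartheta(x)e(-\nu x)$, summed over the $x\in X$ of denominator $\fp^j$, with $\nu$ viewed in $\OO_\fp$.

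\textup{(a)} If $k\in\nn$, then $\sum_{j\ge0}A_jT^j=(1-T)\sum_{j=0}^v(qT)^j$.

\textup{(b)} Let $k\notin\nn$ and $\fp\nmid2$. Put $n=\lfloor v/2\rfloor$, $c=\chi_{\nu^*}(\fp)$ and $S_n=\sum_{j=0}^n(qT^2)^j$, with $S_{-1}=0$. Then
\[
\sum_{j\ge0}q^{-j/2}A_jT^j=\frac{1-T^2}{1-cT}\,(S_n-cTS_{n-1}).
\]
\end{lemma}

\begin{proof}
In (a), $A_0+\dots+A_j$ is $q^j$ for $j\le v$ and $0$ for $j>v$.

In (b), for $x$ of denominator $\fp^j$ we have $|G(x)|=1$ and $\overline{G(x)}=G(-x)=\chi_{-1}(\fp)^jG(x)$. Hence $\vartheta(x)=G((-1)^{k-1/2}x)$. Let $R_j$ count the solutions of $m^2\equiv\nu^*\pmod{\fp^j}$, with $R_{-1}=0$. Orthogonality of additive characters gives $q^{-j/2}A_j=R_j-R_{j-1}$. For $j\le v$ we have $R_j=q^{\lfloor j/2\rfloor}$. For $j>v$ we have $R_j=(1+c)q^n$ if $v$ is even, and $R_j=0$ if $v$ is odd. So the sum equals
\[
S_n-T^2S_{n-1}+\begin{cases}c\,q^nT^{2n+1}&\text{if $v$ is even, in which case $c=\pm1$,}\\-q^nT^{2n+2}&\text{if $v$ is odd, in which case $c=0$.}\end{cases}
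\]
In both cases this is the stated expression.
\end{proof}

\begin{theorem}\label{euler}
Let $\tau\in\TT$ and let $\nu\in\OO$ be totally positive. For $\operatorname{Re}s>2$, the series $Z_\tau(\nu,s)=\sum_{x\in X}F_\tau(x)e(-\nu x)H(x)^{-s}$ equals
\[
\Nm\ft^{-s}\sigma_\tau(\nu,s)\times\begin{cases}1/L_\fn(s,\xi)&\text{if }k\in\nn,\\ L_\fn(s-\frac12,\xi\chi_{\nu^*})/L_\fn(2s-1,\xi^2)&\text{if }k\notin\nn.\end{cases}
\]
\end{theorem}

\begin{proof}
By \eqref{mult}, $Z_\tau$ is the product of $\prod_{\fp\nmid\fn}\sum_jA_j\,\xi(\fp)^jq^{-js}$ and
\begin{equation}\label{bad}
\sum_{\fu}\epsilon(\fu)\,\Nm(\ft\fu)^{-s}\sum_{a\in(\OO/\ft\fu)^\times}\overline\psi(a)\,\vartheta(a/\ft\fu)\,e(-\nu a/\ft\fu).
\end{equation}
Here $\fu$ is composed of primes that divide $\fn$ but not $\fn\ft^{-1}$. These primes divide $\ft$.

We claim that $\vartheta(a/\ft\fu)$ depends only on $a$ modulo $\ft$, which also shows that $\sigma_\tau^0$ is well defined. We may assume $k\notin\nn$. If $\fp\nmid\fu$, the $\fp$-component of $a/\ft\fu$ depends only on $a$ modulo $\ft$. If $\fp\mid\fu$, then $v_\fp(\ft)=v_\fp(\fn)\ge v_\fp(4\fp)$, so units congruent modulo $\ft$ differ by a square in $\OO_\fp^\times$. Such squares do not change $G$, and the claim follows.

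Now sum over each class modulo $\ft$ in \eqref{bad}. This gives $0$ unless $\fu\mid\nu$, and a factor $\Nm\fu$ if $\fu\mid\nu$. So \eqref{bad} is $\Nm\ft^{-s}$ times the part of $\sigma_\tau^0(\nu,s)$ in which all prime factors of $\fu$ divide $\ft$.

If $k\notin\nn$, we finish by Lemma \ref{local}(b) with $T=\xi(\fp)q^{1/2-s}$. If $k\in\nn$, then by Lemma \ref{local}(a) the product over $\fp\nmid\fn$ is $L_\fn(s,\xi)^{-1}\sum_{\fb\mid\nu}\xi(\fb)\Nm\fb^{1-s}$. For $\fb\mid\nu$ prime to $\fn$, the substitution $a\mapsto a\hat\fb$ shows that the term $\fu\fb$ of $\sigma_\tau^0$ is $\xi(\fb)\Nm\fb^{1-s}$ times the term $\fu$. So the two sums multiply to $\sigma_\tau^0$.
\end{proof}

\section{The Eisenstein series attached to the constant terms}\label{seceis}

Let $f$ be as in Theorem \ref{sing}. Choose a torsion-free congruence subgroup $\Gamma\subset\Gamma_0(4)$ on which $f(Az)=J(A,z)f(z)$, and call a smooth function \emph{automorphic} if it obeys this law. For $\operatorname{Re}(k+2s)>2$ put
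\[
\EE(z,s)=\sum_{x\in K\cup\{\infty\}}P_x(z)\,Y_x(z)^s.
\]
By Lemma \ref{equiv} the sum over each $\Gamma$-orbit is a standard Eisenstein series, up to a factor $ab^s$. We use the following facts from the general theory, which hold in integral and half-integral weight; see \cite{Sh85} and \cite[Chapters I, II and IV]{MW}.

\begin{itemize}
\item[(E1)] $\EE(z,s)$ continues meromorphically in $s$. In its Laurent expansion $\sum_{n\ge n_0}\EE_n(z)s^n$ at $0$, each $\EE_n$ is automorphic, of moderate growth, and orthogonal to the cusp forms.
\item[(E2)] In the coordinate at $x\in K$, the constant term of $\EE$ is $[0]_xf\;Y^s+b_x(s)Y^{1-k-s}$, with $b_x$ meromorphic. The difference between $\EE_n$ and its constant term decays rapidly in the cusp, together with its derivatives.
\end{itemize}

Write $\bar\partial_j=\partial/\partial\bar z_j$. The operators $D_j=-4y_j^{2-k}\frac{\partial}{\partial z_j}y_j^k\bar\partial_j$ commute with the weight $k$ action, and $D_jY^s=-s(s+k-1)Y^s$. Therefore
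\begin{equation}\label{lap}
D_j\EE_n=-(k-1)\EE_{n-1}-\EE_{n-2}.
\end{equation}

By Poisson summation over $\fl$, the coefficient of $e(\nu\operatorname{Re}z)$ in $\EE(z,s)$, for $\nu\ne0$, is
\begin{equation}\label{fourier}
\sqrt\Delta\;Z_f(\nu,k+2s)\,Y^s\prod_jI(\nu_j,y_j,s),\qquad I(t,y,s)=\int_\rr\frac{e^{-2\pi itu}\,du}{(-u-iy)^k|u+iy|^{2s}}.
\end{equation}
For $t\ne0$ the function $I$ extends to an entire function of $s$, and
\begin{equation}\label{arch}
I(t,y,0)=\frac{(2\pi i)^k}{\Gamma(k)}\,t^{k-1}e^{-2\pi ty}\quad(t>0),\qquad I(t,y,0)=0\quad(t<0),
\end{equation}
see \cite[Section 7.2]{Mi}. In particular $Z_f(\nu,s)$ continues meromorphically. By \eqref{fourier} and \eqref{arch}, Theorem \ref{sing} follows from the next statement.

\begin{theorem}\label{value}
$\EE(z,s)$ is regular at $s=0$, and $E_f=\kappa_k\EE_0$.
\end{theorem}

For $k\ge1$ we use two standard integrations by parts, of Caccioppoli and of Maass--Selberg type.

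\begin{lemma}\label{green}
Let $\Phi$ be a linear combination of $f$ and the $\EE_n$ such that $D_j\Phi=0$ for all $j$.

\textup{(a)} If $Y^{k-1}|\Phi_x|^2$ is bounded as $Y\to\infty$ for each $x\in K$, then $\Phi$ is holomorphic.

\textup{(b)} Let $k=1$. Suppose that the constant terms of $\Phi$ are $u_x\log Y+u'_x$, and that some holomorphic modular form $f'$ of weight $1$ for $\Gamma$ has $[0]_xf'=u_x$ for all $x\in K$. Then every $u_x$ is $0$.
\end{lemma}

\begin{proof}
The manifold $\Gamma\backslash\hh^g$ is the union of a compact set and finitely many disjoint neighbourhoods of cusps $x\in K$. In each of these, the invariant measure $d\mu$ has image $m_x\,dY/Y^2$ under $Y=Y_x$, with $m_x>0$. Fix a smooth real function $\varphi_0$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $T$ let $\varphi=\varphi_0(\log Y_x/\log T)$ in the cusp neighbourhoods and $\varphi=1$ elsewhere. Then $|y_j\bar\partial_j\varphi|\ll1/\log T$. If $\Psi$ is automorphic with compact support modulo $\Gamma$, integration by parts gives
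\begin{equation}\label{parts}
\int_{\Gamma\backslash\hh^g}\bar\partial_j\Phi\;\overline{\bar\partial_j\Psi}\;y_j^2\,Y^k\,d\mu=0.
\end{equation}

(a) Take $\Psi=\varphi^2\Phi$. The Cauchy--Schwarz inequality for the measure $Y^kd\mu$ gives
\[
\|\varphi\,y_j\bar\partial_j\Phi\|^2\le4\|\Phi\,y_j\bar\partial_j\varphi\|^2\ll\frac1{\log^2T}\int_T^{T^2}\frac{dY}Y=\frac1{\log T}.
\]
Letting $T\to\infty$ we get $\bar\partial_j\Phi=0$.

(b) Take $\Psi=\varphi f'$. In the coordinate at $x$ we have $y_j\bar\partial_j\varphi=\frac i2Y\frac{d\varphi}{dY}$. Up to rapidly decreasing terms we also have $y_j\bar\partial_j\Phi_x=\frac i2u_x$ and $f'_x=u_x$. So as $T\to\infty$, \eqref{parts} becomes $-\frac14\sum_xm_x|u_x|^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{value}]
Let $b_{x,n}$ be the Laurent coefficients of $b_x$ at $0$. Let $\Phi_n$ be those of $\EE(z,s)-f(z)$.

{\bf Case 1: $k>1$.} Let $n\le0$ be such that $\Phi_m=0$ for all $m<n$. Then $D_j\Phi_n=0$ by \eqref{lap}, and the constant terms of $\Phi_n$ are $b_{x,n}Y^{1-k}$ by (E2). By Lemma \ref{green}(a), $\Phi_n$ is holomorphic. This forces $b_{x,n}=0$, so $\Phi_n$ is a cusp form. If $n<0$, then $\Phi_n=\EE_n$ is orthogonal to itself and vanishes. By induction on $n$, $\EE$ is regular at $0$ and $\EE_0-f$ is a cusp form. Now (E1) gives $\EE_0=E_f$.

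{\bf Case 2: $k=1$.} Let $n<0$ be such that $\EE_m=0$ for all $m<n$. By \eqref{lap} both $\EE_n$ and $\EE_{n+1}$ are annihilated by the $D_j$. Their constant terms are $b_{x,n}$ and $-b_{x,n}\log Y+\text{const}$. By Lemma \ref{green}(a), $\EE_n$ is a holomorphic modular form. By Lemma \ref{green}(b) with $\Phi=\EE_{n+1}$ and $f'=-\EE_n$, it is a cusp form. So $\EE_n=0$ by (E1), and by induction $\EE$ is regular at $0$.

Now $\EE_0$ and $\EE_1$ are annihilated by the $D_j$, and their constant terms are
\[
[0]_xf+b_{x,0}\qquad\text{and}\qquad([0]_xf-b_{x,0})\log Y+b_{x,1}.
\]
By Lemma \ref{green}(a), $\EE_0$ is holomorphic. The form $f'=2f-\EE_0$ has the constant terms $[0]_xf-b_{x,0}$. Lemma \ref{green}(b) with $\Phi=\EE_1$ shows that $f'$ is a cusp form. Hence $\EE_0=2E_f$.

{\bf Case 3: $k=\frac12$.} Every holomorphic form of weight $\frac12$ for a congruence subgroup is a finite linear combination of the series $\theta_{\rho,r}$. This is the theorem of Serre and Stark \cite{SS} for $K=\qq$ and of Shimura \cite{Sh87} in general; see also \cite{GPS} and \cite[Theorem 1.1]{AS}. Both $\EE$ and $E_f$ are linear in $f$ and independent of $\Gamma$. So we may take $f=\theta_{\rho,r}$, with each $\rho_\fp$ either even or odd. If some $\rho_\fp$ is odd, then $f$ is a cusp form by \eqref{thetaconst}, and $\EE=0=E_f$.

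Suppose that every $\rho_\fp$ is even, and let $\nu\ne0$. With $q=\Nm\fp$ put $R_{-1}=0$ and
\[
R_j=q^j\int_{rm^2-\nu\in\fp^j\OO_\fp}\rho_\fp(m)\,dm,\qquad Z_\fp(u)=\sum_{j\ge0}(R_j-R_{j-1})q^{-ju}.
\]
By \eqref{thetaconst} and orthogonality of additive characters, $C_{1/2}\sqrt{\Nm r}\,Z_f(\nu,\frac12+u)=\prod_\fp Z_\fp(u)$. By Hensel's lemma $R_j$ is eventually constant. So $Z_\fp$ is a polynomial in $q^{-u}$, and
\begin{equation}\label{hensel}
Z_\fp(0)=\sum_{m\in K_\fp,\ rm^2=\nu}\rho_\fp(m)\,|2rm|_\fp^{-1}.
\end{equation}
For almost all $\fp$ we have $Z_\fp(u)=1+\chi_{r\nu}(\fp)q^{-u}$. Therefore
\begin{equation}\label{half}
C_{1/2}\sqrt{\Nm r}\;Z_f(\nu,\tfrac12+u)=\frac{L(u,\chi_{r\nu})}{\zeta_K(2u)}\prod_\fp Z_\fp(u)\,\frac{1-\chi_{r\nu}(\fp)q^{-u}}{1-q^{-2u}}.
\end{equation}
Almost all factors of this product are $1$. Each factor is regular at $u=0$, because either $\chi_{r\nu}(\fp)=1$ or the sum \eqref{hensel} is empty. The function $\zeta_K$ vanishes to order $g-1$ at $0$.

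Suppose that $r\nu$ is not a square and has exactly $j$ negative conjugates. Then $L(u,\chi_{r\nu})$ vanishes to order $g-j$ at $0$. By \eqref{arch}, $j$ of the integrals in \eqref{fourier} vanish at $s=0$. So \eqref{fourier} vanishes at $s=0$ to order at least $(g-j)+j-(g-1)=1$. In this case $[\nu]f=0$ as well.

Suppose that $\nu=rm^2$ with $m\in K$. At $u=0$ the $\fp$-factor in \eqref{half} is $\rho_\fp(m)|2rm|_\fp^{-1}$, and the quotient of zeta functions is $2^{1-g}$. By the product formula, \eqref{half} has the value $2\rho(m)\,\Nm r\,|\Nm m|$. Hence
\[
C_{1/2}\,\Nm\nu^{-1/2}Z_f(\nu,\tfrac12)=2\rho(m)=[\nu]f.
\]

Thus every nonconstant Fourier coefficient of $\EE(z,s)-f(z)$ vanishes at $s=0$. The constant coefficient has the form $[0]f\,(\Delta^{2s}Y^s-1)+b(s)Y^{1/2-s}$. So if $n\le0$ and $\Phi_m=0$ for all $m<n$, then $\Phi_n=cY^{1/2}$ for a constant $c$. As $Y^{1/4}|\Phi_n|$ is $\Gamma$-invariant, $c=0$. By induction $\EE$ is regular at $0$ and $\EE_0=f$. By (E1), $f=E_f$.
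\end{proof}

\section{Proof of the Main Theorem}\label{secproof}

Let $f\in M_k(\fn,\chi)$. We have $[0]E_f=[0]f$ because $S_f$ is a cusp form. By Theorem \ref{expand},
\[
Z_f(\nu,s)=\sum_{\tau\in\TT}[0]_\tau f\;Z_\tau(\nu,s).
\]

First let $k\ge1$. We check that each $Z_\tau(\nu,s)$, as given by Theorem \ref{euler}, is regular at $s=k$. For $k\ge2$ all the Euler products converge absolutely there. For $k=\frac32$ the denominator converges absolutely, and $\xi\chi_{-\nu}$ is odd at the real places, so it is nontrivial and $L_\fn(1,\xi\chi_{-\nu})$ is finite. For $k=1$ the character $\xi$ is odd, so $L_\fn(1,\xi)$ is finite and nonzero. Theorem \ref{sing} now gives the stated formula.

Now let $k=\frac12$. Here the quotient of $L$-functions in Theorem \ref{euler} may have a pole, so we first isolate the terms that matter. By Case 3 above, $E_f=\sum_rf_r$, where $r$ runs over finitely many distinct square classes and $f_r$ is a combination of series $\theta_{\rho,r}$ with all $\rho_\fp$ even. We may assume that $\nu$ is one of the $r$, allowing $f_\nu=0$. The exponents of $E_f$ lie in $\OO$, so we may also assume that each $\rho_\fp$ is supported where $rm^2\in\OO_\fp$. Then $x\mapsto[0]_xf_r$ is a function on $X$.

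For almost all $\fp$ and all $x'$ of denominator $\fp$ we have $G(rx')=\chi_r(\fp)\vartheta(x')$. So by \eqref{thetaconst} the function $[0]_xf_r$ has type $\chi_r$. Lemma \ref{types} gives
\[
Z_{f_\nu}(\nu,s)=\sum_{\tau\in\TT,\ \xi=\chi_\nu}[0]_\tau f\;Z_\tau(\nu,s).
\]
For these $\tau$ the quotient in Theorem \ref{euler} is $L_\fn(u,1)/L_\fn(2u,1)$, with $u=s-\frac12$. The function $L_\fn(u,1)$ vanishes to order $g-1+\omega(\fn)$ at $0$, so the quotient tends to $2^{1-g-\omega(\fn)}$. Finally $[\nu]E_f=[\nu]f_\nu$ and $E_{f_\nu}=f_\nu$. Applying Theorem \ref{sing} to $f_\nu$ completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{siegel}]
As in \eqref{thetaconst},
\[
[0]_x\theta_Q=\frac{e^{-\pi igk/2}}{\sqrt D\,H(x)^k}\sum_{v\in\mathcal L/\fc(x)\mathcal L}e(Q(v)x).
\]
The sum is multiplicative in the primary components of $x$. For almost all $\fp$, diagonalizing $Q$ modulo $\fp$ shows that a component $x'$ of denominator $\fp$ contributes the factor $\chi_d(\fp)G(x')^{2k}=\chi_{(-1)^\ell d}(\fp)\vartheta(x')$. So $[0]_x\theta_Q$ has type $\chi_{(-1)^\ell d}$. By Lemma \ref{types} only the $\tau$ with this $\xi$ occur in its expansion. These are separated by $\ft$ and $\psi$, so
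\[
[0]_\tau\theta_Q=\frac1{\phi(\ft)}\sum_{a\in(\OO/\ft)^\times}\psi(a)\,\overline{\vartheta(a/\ft)}\,[0]_{a/\ft}\theta_Q.
\]
Substituting this in Theorem \ref{main} gives the result.
\end{proof}

\end{document}
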